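\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\hx}{\hat{x}}
\newcommand{\dd}{\,{\rm d}}
\title{On the infinite dimension of attractors for a compressible viscous fluid driven by a time periodic force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long--time behavior of a viscous barotropic fluid in a square or a cube with the complete slip boundary conditions. For any finite $m$, we construct a time periodic force of class $C^m$ in space for which the attractor has infinite topological dimension. The viscosities, the pressure law, the total mass and the period are arbitrary. The solutions involved are regular, and their density stays as close to a constant as we wish.
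\end{abstract}

\section{Introduction}

Viscosity is expected to leave a driven fluid with only finitely many degrees of freedom in the long run. For \emph{incompressible} fluids this is a theorem. The attractor of the planar Navier--Stokes system has finite fractal dimension, and so has any invariant set bounded in $W^{1,2}$ in three dimensions, see Constantin, Foias and Temam \cite{CFT}. For time periodic forces see Chepyzhov and Vishik \cite{CV}. A square integrable force is sufficient.

We ask the same question for a \emph{compressible} fluid, whose density $\vr$ and velocity $u$ obey
\begin{align}
\partial_t \vr + \Div(\vr u) &= 0, \label{I1}\\
\partial_t(\vr u) + \Div(\vr u\otimes u) + \nabla p(\vr) &= \Div \mathbb{S}(\nabla u) + \vr g, \label{I2}
\end{align}
\[
\mathbb{S}(\nabla u)=\mu\Big(\nabla u+\nabla^t u-\frac2d \Div u\,\mathbb{I}\Big)+\eta\Div u\,\mathbb{I},\quad \mu>0,\ \eta\ge0 .
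\]
The fluid fills the container $\Omega=(-1,1)^d$, $d=2,3$, with
\begin{equation}\label{I3}
u\cdot {\bf n}=0,\quad (\mathbb{S}{\bf n})_{\rm tan}=0\ \text{ on }\partial\Omega,\qquad \frac1{|\Omega|}\int_\Omega\vr\dd x=\vr_0 .
\end{equation}

Much of the dynamical theory has been carried over to \eqref{I1}, \eqref{I2} in the framework of the weak solutions of Lions \cite{Li}. Absorbing sets, asymptotic compactness and compact attractors are surveyed by Feireisl \cite{F}. Time periodic solutions were obtained in \cite{FMPS}. Abbatiello and Feireisl \cite{AF} construct them for open systems with the hard sphere pressure and point to attractors as a further goal; see also B\v rezina, Feireisl and Novotn\'y \cite{BFN}. In one space dimension, Hoff and Ziane \cite{HZ} found a finite number of determining nodes. We are not aware of a result on the dimension of the attractor for $d\geq2$.

Vacuum gives rise to degenerate examples, since the fluid can be shared among many separated wells of a potential. Away from vacuum, a finite dimension looks plausible. The velocity is smoothed by viscosity, and density oscillations of any frequency are damped at a uniform rate by the pressure. Our goal is to show that finite dimensionality nevertheless \emph{fails}, already for planar regular solutions with an almost constant density.

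The mechanism is as follows. The force writes a faint density pattern into a small parcel of fluid. The flow folds the pattern much faster than the pressure damps it, and later unfolds it. A tiny displacement of the folded parcel changes the unfolded pattern substantially. The unfolded pattern induces a velocity, which displaces a younger parcel that is still folded. This is a feedback loop with a long delay, and it produces one unstable Floquet multiplier for each period of the delay. The loop can be created by a $C^m$--small change of the force, and a single flow has room for infinitely many loops.

Several ideas come from other fields. The unfolding resembles the plasma echo \cite{GOM}. Long delays are a known source of high dimensional dynamics \cite{Fa}. Small perturbations of a homoclinic tangency produce arbitrary renormalized dynamics, see Gonchenko, Turaev and Shilnikov \cite{GTS}, and small scale folding in finite smoothness is exploited by Downarowicz and Newhouse \cite{DN}. Lower bounds on the dimension through unstable manifolds go back to Babin and Vishik \cite{BV}. We also use the effective velocity of Haspot \cite{Ha}, combined with maximal regularity as in Danchin, Fanelli and Paicu \cite{DFP}.

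The main result is formulated in Section \ref{R}. Section \ref{P} shows that unstable multipliers yield a robust lower bound on the dimension. In Section \ref{S}, the theorem is reduced to an induction step, which is carried out in Sections \ref{C} and \ref{M}. Section \ref{K} lists some open problems.

\section{Hypotheses and the main result}\label{R}

Our only hypothesis concerning the pressure is
\begin{equation}\label{R1}
p\ \text{ is of class } C^\infty \text{ near } \vr_0>0,\qquad p'(\vr_0)>0 .
\end{equation}
It covers the isentropic, isothermal and smooth hard sphere laws.

\subsection{Solutions and the attractor}

All functions are extended by reflection across the faces of $\Omega$ to the torus $R^d/4Z^d$. Normal components of vectors are odd, while tangential components and scalars are even. Smoothness and weak formulations always refer to these extensions. This encodes the boundary conditions in \eqref{I3}.

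We call a distributional solution \emph{regular} if $\vr$ ranges in a compact interval of positive numbers on which $p$ is smooth and, locally in time,
\[
\vr\in L^\infty_tC^{\alpha}_x,\quad u\in L^3_tC^{1,\alpha}_x,\quad \partial_tu\in L^3_{t,x}\quad\text{for some }\alpha>0 .
\]
Such a solution is renormalized and satisfies the energy equality. In particular, it is a finite energy weak solution.

\begin{Definition}[Attractor]
For a $T$--periodic force $g$, let $\mathcal{A}[g]$ be the set of the values $[\vr,\vr u](0)$ of all finite energy weak solutions of \eqref{I1}--\eqref{I3} on $(-\infty,0]$ whose energy is bounded.
\end{Definition}

Any closed set that attracts the solutions with bounded initial energy uniformly at the times $kT$, $k\to\infty$, contains $\mathcal{A}[g]$.

\subsection{Main result}

\begin{Theorem}[Infinite dimensional attractor]\label{T1}
Let $d=2,3$, let $p$ satisfy \eqref{R1}, and let $T>0$ and an integer $m\ge1$ be given. There is a smooth $T$--periodic solution $[\vr_0,U]$ of \eqref{I1}--\eqref{I3}, driven by a smooth force $g_0$, with the following property.

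For any $\ep>0$ there is a $T$--periodic force $g$ with
\[
\|g-g_0\|_{C^1(R;C^m(\overline\Omega))}<\ep
\]
such that, for every $N$, the set $\mathcal{A}[g]$ contains a compact subset of $C(\overline\Omega;R^{1+d})$ of covering dimension at least $N$. These subsets are generated by regular solutions satisfying $|\vr-\vr_0|+|u-U|<\ep$ for all $t\le0$.
\end{Theorem}

The covering dimension does not exceed the Hausdorff dimension \cite[Chapter VII]{HW}. Hence the Hausdorff and fractal dimensions of $\mathcal{A}[g]$ are infinite in $L^1$, and also in any negative Sobolev norm. Moreover, no finite family of continuous observables separates the points of $\mathcal{A}[g]$.

If $d=3$, we use solutions independent of $x_3$ with $u_3=0$. Thus we work in two dimensions, with
\[
\Lm u\equiv\Div\mathbb{S}(\nabla u)=\mu\Delta u+(\nu-\mu)\nabla\Div u,\qquad \nu=\mu(2-2/d)+\eta .
\]
After rescaling the time and the density, we may suppose $T=\vr_0=1$.

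\section{Perturbations of a periodic flow}\label{P}

Let $\langle\cdot\rangle$ denote the spatial mean, and set
\[
\theta=\frac{p(\vr)-p(1)}{\nu},\qquad b=b(\theta)=\frac{\vr p'(\vr)}{\nu},\qquad a=b(0)>0,\qquad \K f=\nabla\Delta^{-1}(f-\langle f\rangle).
\]
Then $\Lm\K=\nu\nabla$. With $D_t=\partial_t+u\cdot\nabla$, the system reads
\[
D_t\theta+b\Div u=0,\qquad \F[\vr,u]\equiv D_tu-\vr^{-1}(\Lm u-\nabla p)=g .
\]
A \emph{periodic flow} is a smooth $1$--periodic solution $[\vr,u]$ of \eqref{I1} with $\langle\vr\rangle=1$ and $|\vr-1|+|\Div u|<\ep_*$. It solves \eqref{I2} with the force $\F[\vr,u]$.

The Helmholtz decomposition reduces $\partial_t-\Lm$ to two heat operators, so this operator has maximal $L^q$--regularity \cite{PS}. We fix $\ep_*$ so small that, whenever $|\vr-1|+|\Div u|<2\ep_*$, maximal $L^3$--regularity passes to $\partial_t-\vr^{-1}\Lm$ and $\partial_t-\Div(\vr^{-1}\mathbb{S}(\nabla\,\cdot))$ by perturbation, and $b+b'\Div u\ge 3a/4$, $|\Div u|\le a/8$.

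\subsection{Linearization}

Let $\sigma$ and $w=\K\sigma+v$ be the variations of $\theta$ and $u$. The linearization at a periodic flow, with right--hand sides, is
\begin{align}
D_t\sigma+w\cdot\nabla\theta+b'\sigma\Div u+b\Div w&=f,\label{P1}\\
D_tw+w\cdot\nabla u-\vr^{-1}\Lm v+\sigma H&=F,\qquad H=\frac{\Lm u-\nabla p}{\vr b}.\label{P2}
\end{align}
The variation of the mass is $\mathfrak m(\sigma)=\int_\Omega \vr\sigma/b\dd x$. We write $\|\cdot\|_k$ for the norm of $L^3(0,1;W^{k,3})$. A function is \emph{$z$--periodic} if a unit shift in time multiplies it by $z\in\mathbb{C}$.

As $\Div w=\sigma-\langle\sigma\rangle+\Div v$, equation \eqref{P1} is a damped transport equation,
\begin{equation}\label{P3}
D_t\sigma+(b+b'\Div u)\sigma=b(\langle\sigma\rangle-\Div v)-w\cdot\nabla\theta+f .
\end{equation}
Writing $u\cdot\nabla\sigma$ and $w\cdot\nabla\theta$ in divergence form, we bound $\partial_t\K\sigma$. Maximal regularity applied to \eqref{P2} then gives
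\begin{equation}\label{P4}
\|\partial_t\K\sigma\|_0+\|\partial_tv\|_0+\|v\|_2\lesssim\|v(0)\|_{W^{4/3,3}}+\|\sigma\|_0+\|v\|_1+\|\K f\|_0+\|F\|_0 .
\end{equation}
The constant depends on the flow only through $\sup(|u|+|\nabla u|+|H|)$. A cut--off in time removes the term $v(0)$ for $z$--periodic solutions with $1\le|z|\le2$.

By \eqref{P3} and \eqref{P4}, the homogeneous problem is well posed in
\[
X=\{x=(\sigma,v)\in L^3\times W^{4/3,3}\mid \mathfrak m(\sigma)=0\}.
\]
Let $\mathcal M$ be its period map. The seminorm $|x|_c=\|v\|_1+\|\K\sigma\|_0+\|\langle\sigma\rangle\|_0$ is compact on $X$ by the Aubin--Lions lemma, and
\[
\|\sigma(1)\|_{L^3}\le e^{-a/2}\|\sigma(0)\|_{L^3}+c|x|_c,\qquad \|v(1)\|_{W^{4/3,3}}\le c\|\sigma(0)\|_{L^3}+c|x|_c .
\]
Giving $v$ a small weight in the norm, we see that $\mathcal M$ is a strict contraction up to a compact seminorm. Its essential spectral radius is therefore less than one \cite{He}. The eigenvalues of $\mathcal M$ are called \emph{multipliers}. The flow is \emph{hyperbolic} if no multiplier has modulus one. Its \emph{index} is the total multiplicity of the multipliers with $|z|>1$.

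\begin{Lemma}\label{L1}
For a hyperbolic periodic flow there are $\ep_0,c>0$ with the following property. Let $1\le|z|\le1+\ep_0$, and let $\tilde u$ be smooth and periodic with $|\tilde u-u|+|\Div(\tilde u-u)|\le\ep_0$. Then any $z$--periodic solution of \eqref{P1}, \eqref{P2}, with $D_t\sigma$ replaced by $\partial_t\sigma+\tilde u\cdot\nabla\sigma$, satisfies
\[
\|\sigma\|_0+\|v\|_1\le c\big(\|f\|_0+\|F\|_{-1}+\|\mathfrak m(\sigma)\|_{L^3(0,1)}\big).
\]
\end{Lemma}

\begin{proof}
Otherwise there is a sequence with $\ep_0\to0$, $\|\sigma\|_0+\|v\|_1=1$, and the right--hand sides tending to zero. The first equation bounds $\partial_t\sigma$ in $\|\cdot\|_{-1}$. Hence $\K\sigma$ and $\langle\sigma\rangle$ converge strongly in $L^3$ along a subsequence.

The part of $v$ generated by $F$, starting from zero at $t=-1$, tends to zero in $\|\cdot\|_1$. The remaining part is bounded as in \eqref{P4}. Thus $v$ converges strongly in $\|\cdot\|_1$.

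The limit is a $z$--periodic solution of the homogeneous problem with $|z|=1$ and $\mathfrak m=0$, so it vanishes. Consequently, the right--hand side of \eqref{P3} tends to zero in $L^3$. Since $\|\sigma(1)\|_{L^3}\ge\|\sigma(0)\|_{L^3}$, the $L^3$ estimate for \eqref{P3} yields $\|\sigma\|_0\to0$, a contradiction.
\end{proof}

\subsection{Persistence of dimension}

\begin{Proposition}\label{Pr1}
Let $[\bar\vr,\bar u]$ be a hyperbolic periodic flow of index $N$, and let $\ep'>0$. If a continuous periodic force $g$ is sufficiently close to $\F[\bar\vr,\bar u]$ in $L^\infty$, then $\mathcal A[g]$ contains a compact subset of $C(\overline\Omega)$ of covering dimension at least $N$. It is generated by regular solutions with $|\vr-\bar\vr|+|u-\bar u|<\ep'$.
\end{Proposition}

\begin{proof}
At integer times, we describe a solution by the state
\[
x=(\sigma,v)\in X,\qquad \sigma=\bar b(\vr-\bar\vr)/\bar\vr,\qquad v=u-\bar u-\K\sigma',
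\]
where $\sigma'=\theta-\bar\theta=\sigma+O(\sigma^2)$. Split $X=X^u\oplus X^s$, $\dim X^u=N$. Choose a norm $\|x\|=\max\{|x^u|,|x^s|\}$ in which $\mathcal M|_{X^s}$ and $(\mathcal M|_{X^u})^{-1}$ are strict contractions. Fix $\alpha\in(0,1/3)$ with $\alpha(\sup|\nabla\bar u|+1)\le a/4$, and put
\[
Z=\{x\in X\mid \|x\|\le\ep,\ \|\sigma\|_{C^\alpha}\le\Lambda\ep\}.
\]
Here $\Lambda$ is large, and $\ep$ is small depending on $\Lambda$. The set $Z$ is compact in the uniform topology, and $x\mapsto x^u$ is continuous on it. Suppose first that $g$ is smooth and $|g-\F[\bar\vr,\bar u]|\le2\ep^2$.

\emph{Step 1: one period.} Start from a smooth $x\in Z$. With $w=u-\bar u$, we have
\begin{equation}\label{P5}
(\partial_t+u\cdot\nabla)\sigma'+\tilde b\sigma'=b(\langle\sigma'\rangle-\Div v)-w\cdot\nabla\bar\theta,\qquad \tilde b=b+\frac{b-\bar b}{\sigma'}\Div\bar u\ge\frac a2 .
\end{equation}
Moreover, $(\sigma',w)$ solves \eqref{P2} for the flow $[\bar\vr,\bar u]$, with
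\[
F=(\vr^{-1}-\bar\vr^{-1})\Lm v-w\cdot\nabla w+O(|\sigma'|^2+\ep^2).
\]
As long as the solution remains small, the linear estimates give
\begin{equation}\label{P6}
\sup_t\|\sigma'\|_{L^3}+\|\partial_tv\|_0+\|v\|_2\le c\ep ,
\end{equation}
with $c$ independent of $\Lambda$. The right--hand side of \eqref{P5} is then $O(\ep)$ in $L^1_tC^\alpha$.

We integrate \eqref{P5} along pairs of trajectories. By the choice of $\alpha$, the stretching costs at most a factor $e^{a/4}$ in the H\"older seminorm. The variation of $\tilde b$ contributes $c\sup|\sigma'|$, which we interpolate between $C^\alpha$ and $L^3$. This gives
\begin{equation}\label{P7}
\sup_t\|\sigma'\|_{C^\alpha}\le c\Lambda\ep,\qquad \|\sigma(1)\|_{C^\alpha}\le e^{-a/8}\Lambda\ep+c\ep .
\end{equation}
Differentiating \eqref{P5}, we also get a finite bound on $\nabla\vr$ in $L^\infty_tL^3$. The local strong solution \cite{So} therefore extends to $[0,1]$, stays smooth, and depends continuously on its smooth data. Denote its final state by $\mathcal Px$.

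Let $\sigma''$ solve $(\partial_t+\bar u\cdot\nabla)\sigma''=(\partial_t+u\cdot\nabla)\sigma'$ with $\sigma''(0)=\sigma'(0)$. The data of this problem are $O(\Lambda\ep)$ in $C^\alpha$ and $L^1_tC^\alpha$, and the two flows differ by $O(\ep)$. Hence $|\sigma''-\sigma'|\le c_\Lambda\ep^{1+\alpha}$. The identity
\[
\partial_t(\sigma''-\sigma')=w\cdot\nabla\sigma'-\bar u\cdot\nabla(\sigma''-\sigma')
\]
gives the same bound for $\|\partial_t\K(\sigma''-\sigma')\|_0$. Thus $(\sigma'',v)$ solves the linear problem up to errors of this size, and
\begin{equation}\label{P8}
\|\mathcal Px-\mathcal Mx\|\le c_\Lambda\ep^{1+\alpha}.
\end{equation}

\emph{Step 2: backward orbits.} Let $\Pi:Z\to X^u$ be any continuous map with $|\Pi x-x^u|\le\ep$. Choose a linear map $\iota:X^u\to X\cap C^\infty$ with $(\iota y)^u=y$ and $|(\iota y)^s|\le\ep_1|y|$, where $\ep_1$ is small and is fixed before $\Lambda$. For $y_0,\dots,y_k$ in the closed $\ep$--ball of $X^u$, define
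\[
x_0=\iota y_0,\qquad x_{i+1}=\mathcal Px_i+\iota\big(y_{i+1}-(\mathcal Px_i)^u\big).
\]
By \eqref{P7} and \eqref{P8}, all $x_i$ are smooth and belong to $Z$, and $x_i^u=y_i$. The map
\[
y_i\mapsto y_i+\mathcal M^{-1}\big(y_{i+1}-(\mathcal Px_i)^u\big)\quad(i<k),\qquad y_k\mapsto y_k-\Pi x_k
\]
sends the product of balls into itself. Its Brouwer fixed point is an orbit of $\mathcal P$ in $Z$ with $\Pi x_k=0$.

Now let $g$ be continuous with $|g-\F[\bar\vr,\bar u]|\le\ep^2$. Let $Z_g$ be the set of the states at $t=0$ of solutions on $(-\infty,0]$ that lie in $Z$ at integer times and satisfy \eqref{P6}, \eqref{P7} on each period. These solutions are regular, and $Z_g$ is compact. We shift the orbits found above by $k$ periods, and let $k\to\infty$ while approximating $g$ by smooth forces. It follows that $\Pi$ vanishes somewhere on $Z_g$.

If $Z_g$ had covering dimension less than $N$, every continuous map $Z_g\to R^N$ could be uniformly approximated by maps omitting $0$, see \cite[Theorem VI.1]{HW}. Applied to $x\mapsto x^u$ and combined with Tietze's theorem, this would give an admissible $\Pi$ without zeros on $Z_g$.
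\end{proof}

\section{Induction scheme}\label{S}

Set $s_0=m+11$. We fix a multiple $s$ of $4$ that is sufficiently large in terms of $m$ only, see Section \ref{par}.

\subsection{Background flow}

Take $\beta_0\in C^\infty_c(0,1/3)$ with $\beta_0\ge0$ and $\int\beta_0=1$. Extend it $1$--periodically, and put $\beta_j(t)=\beta_0(t-j/3)$. For $\lambda$ large and $r_0$ small, choose radial logarithmic cut--off functions such that
\begin{itemize}
\item $\chi_0=0$ for $|x|\le4r_0/\lambda$, $\chi_0=1$ for $|x|\ge r_0/2$, and $|x|^k|\nabla^k\chi_0|\lesssim1/\log\lambda$;
\item $\chi_1=1$ for $|x|\le4r_0$, $\chi_1=0$ for $|x|\ge\sqrt{r_0}$, and $|x|^k|\nabla^k\chi_1|\lesssim1/|\log r_0|$,
\end{itemize}
where $k=1,2,3$. With $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, define the solenoidal field
\[
U=-\beta_0\log\lambda\ \nabla^\perp(x_1x_2\chi_1)+\frac\pi2\beta_1\chi_0\chi_1x^\perp,\qquad g_0=\F[1,U].
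\]
In the disc $|x|\le4r_0$, the first third of each period applies the stretching ${\rm diag}(\lambda,\lambda^{-1})$. The second third applies the rotation $\mathsf R$ by $\pi/2$ where $|x|\ge r_0/2$, and does nothing where $|x|\le4r_0/\lambda$. During the last third the fluid is at rest.

The rest state $[1,0]$ is hyperbolic. Indeed its linearization dissipates $\int(|w|^2+\frac\nu a|\sigma|^2)$ unless $\nabla w=0$. In that case the symmetry gives $w=0$, and then $\sigma=0$. The linearization at $[1,U]$ has the form treated in Lemma \ref{L1} for the rest state, with
\[
\tilde u=U,\qquad f=0,\qquad F=-U\cdot\nabla w-w\cdot\nabla U-\frac\mu a\sigma\Delta U .
\]
Hardy's inequality $\|\varphi/|x|\|_{L^{3/2}}\lesssim\|\varphi\|_{W^{1,3/2}}$ gives
\[
\|F\|_{-1}\lesssim\sup(|U|+|x||\Delta U|)\,(\|\sigma\|_0+\|v\|_1).
\]
Therefore $[1,U]$ is hyperbolic if we first fix $\lambda$ large and then $r_0$ small. We also require
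\begin{equation}\label{S1}
\log\lambda\ge150\,as(m+3).
\end{equation}

\subsection{Induction step}

For $\xi\in[r_0,2r_0]$, the trajectory of $U$ through $(0,\xi)$ at $t=0$ tends to the origin as $t\to\pm\infty$. For a nondegenerate closed interval $I\subset[r_0,2r_0]$, let $\Sigma(I)\subset(R/Z)\times\Omega$ be the closure of the union of these trajectories with $\xi\in I$. We say that $I$ is \emph{free} for a periodic flow if the flow equals $[1,U]$ in a neighborhood of $\Sigma(I)$.

\begin{Proposition}\label{Pr2}
Let $[\bar\vr,\bar u]$ be a hyperbolic periodic flow with a free interval. For any $N$ and $\ep>0$, there is a hyperbolic periodic flow $[\vr,u]$ with a free interval and index at least $N$ such that
\[
\sup(|\vr-\bar\vr|+|u-\bar u|)+\|\F[\vr,u]-\F[\bar\vr,\bar u]\|_{C^1_tC^m_x}<\ep .
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Starting from $[1,U]$, we apply Proposition \ref{Pr2} repeatedly. We obtain hyperbolic flows of index at least $k$, with forces $g_k$. Let $\delta_k$ be the tolerance for the force given by Proposition \ref{Pr1} for the $k$--th flow with $\ep'=\ep/2$, and let $\delta_0=\ep/2$. We make the change from step $k$ to step $k+1$ smaller than $2^{-k-2}\min_{j\le k}\delta_j$. Then $g_k\to g$ in $C^1_tC^m_x$, and $|g-g_k|<\delta_k$ for every $k$. Proposition \ref{Pr1} thus applies to this single force $g$ for every $k$.
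\end{proof}

It remains to prove Proposition \ref{Pr2}.

\section{Construction of the new flow}\label{C}

\subsection{Parameters}\label{par}

An integer $S>8s$, depending only on $m$, $U$ and the equation, will be fixed in Lemma \ref{L2}. In the interior of the free interval $I$, choose distinct points $\xi_0,\dots,\xi_{S+1}$. All of them are fixed except
\[
\xi_{2s}=\xi_{s-1}+\delta,\qquad \xi_{2s+1}=\xi_s+\delta ,
\]
where $\delta>0$ is small. The last parameter is an even integer $n\to\infty$. We put
\begin{gather*}
M=\lambda^{n/(m+3)},\qquad \kappa=M^{m+7},\qquad \ell=e^{-an/8},\\
\tau_0=s_0n,\qquad \tau_1=(2s-s_0)n,\qquad \tau_*=(2s+\tfrac12)n .
\end{gather*}
The amplitude $h$ of the pattern is determined by
\begin{equation}\label{C1}
\Theta(\tau)\equiv hM^se^{-a(\tau-\tau_0)}=c_0\,\delta^2\ell^{-2}e^{-a(\tau-\tau_*)} .
\end{equation}
The constant $c_0\ne0$ is independent of $\delta$ and $n$, and is specified in \eqref{M10}. By \eqref{S1}, for large $n$,
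\begin{equation}\label{C2}
e^{3asn}\le M^{1/50},\qquad |h|\le M^{-s+1/50},\qquad 1\le|\Theta|\le M^{1/50}\ \text{ on }[\tau_0,\tau_*].
\end{equation}

From now on, the constants in $\lesssim$ and $O(\cdot)$ are independent of $n$ and $\delta$, provided $n\ge n_0(\delta)$. The symbol $o(\cdot)$ refers to $n\to\infty$ with $\delta$ fixed. An exponent $C$ depends only on $m$, and in particular not on $s$. A quantity is \emph{negligible} if it is $O(M^{-s/3+C})$. We take $s$ so large that the finitely many negligible quantities appearing below are $O(M^{-1})$.

\subsection{A moving frame}

We define a path $c(\tau)$ and a matrix $\A(\tau)$ for $0\le\tau\le Sn$. For $in\le\tau\le(i+1)n-2/3$, let
\[
c=(\xi_{i+1}\lambda^{-n}\gamma,\ \xi_i\gamma^{-1}),\qquad \A=\ell\,{\rm diag}(\lambda^{-n}\gamma,\gamma^{-1})\,\mathsf R^i,\qquad \gamma=\lambda^{\int_{in}^\tau\beta_0}.
\]
During the next third of the period, both are rotated by $U$. We call $[in-1/3,in]$ the $i$--th \emph{pause}. There $\A$ is constant and $\dot c=\beta_2\lambda^{-n}(\xi_{i-1}+\xi_{i+1})e_1$. These definitions match at the endpoints, $\dot\A=\nabla U(c)\A$, and
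\begin{equation}\label{C3}
\det\A=\ell^2\lambda^{-n},\qquad |\A|\lesssim\ell|c|,\qquad |\A^{-1}|=|\A|/\det\A\le\lambda^n/\ell\le M^{m+4}.
\end{equation}
Introduce the coordinates $\hx$ and the tube $B$ by
\[
x=c(\tau)+\A(\tau)\hx,\qquad B(\tau)=\{|\hx|\le10s\}.
\]
A hat on a scalar means that it is expressed in these coordinates. For a velocity perturbation we write $\hat w=\A^{-1}w$.

For large $n$, the field $U$ is linear on $B(\tau)$, and $[\bar\vr,\bar u]=[1,U]$ there. As the $\xi_i$ are distinct and $\lambda$ is large,
\begin{equation}\label{C4}
|c(\tau)-c(\tau')|\ge c_\delta\max\{|c(\tau)|,|c(\tau')|\}\quad\text{if }\ \tau-\tau'\in Z\setminus\{0\}.
\end{equation}
Hence the integer time translates of the tube are disjoint.

To make the fluid follow $c$, we add a periodic solenoidal field $V$. Near $(0,\xi_i)$, $1\le i\le S$, let
\[
V=\beta_2\lambda^{-n}\Big[\xi_{i-1}+\xi_{i+1}+\ell\,\psi_i\Big(\frac{x_2-\xi_i}{\ell}\Big)\Big]e_1 .
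\]
We cut off the stream functions in small disjoint discs independent of $n$. The tube then meets the support of $V$ only during the pauses. We take $\psi_i$ among $\pm\sin(M\,\cdot)$, $M^{-s}$ and $0$, so that in the coordinates $\hx$ the field $U'=U+V$ acts as follows:
\begin{itemize}
\item for $1\le i<s$, pause $i$ performs the \emph{shear} $S_i$, where
\[
S_i\hx=\hx+\sin(M\hx_2)e_1\ \text{ for even } i,\qquad S_i\hx=\hx+\sin(M\hx_1)e_2\ \text{ for odd } i;
\]
\item pause $s$ translates by $M^{-s}e_1$;
\item for $s<i\le2s$, pause $i$ performs the shear $S_{2s-i}^{-1}$;
\item at all other times nothing moves.
\end{itemize}
Note that
\begin{equation}\label{C5}
\|V\|_{C^2_tC^{m+2}_x}\le c_\delta\lambda^{-n}\ell(M/\ell)^{m+2}\to0,\qquad |\Delta V|\lesssim\lambda^{-n}M^2/\ell .
\end{equation}

\subsection{An auxiliary problem}

Fix a radial function $\chi\in C_c^\infty(\{|\hx|<1\})$, $\chi\ge0$, $\int\chi=1$. The pattern is $\vartheta=\chi(\hx)\sin(M\hx_2)$, and it has zero mean.

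Let $J$ be a mollifier whose kernel is nonnegative, radial, supported in $|x|\le1/\kappa$, and has a nonnegative Fourier transform. By Newton's theorem, the kernel of $\K_J=\K(1-J)$ is also supported in $|x|\le1/\kappa$. On $[\tau_0,Sn]$ we solve \eqref{I1} together with
\begin{equation}\label{C6}
\F[\vr,u]=\F[1,U']+\nu\nabla J\theta-\kappa^2Jv,\qquad u=U'+u_*,\quad u_*=\K_J\theta+v .
\end{equation}
The data at $\tau_0$ are $v=0$ and $\hat\vr=1+h\,\vartheta\circ(S_{s_0}\circ\dots\circ S_1)^{-1}$. The smoothing terms in \eqref{C6} suppress the large scale velocity induced by the pattern. Once the solution is found, they become a part of the prescribed force.

\begin{Lemma}\label{L2}
If $S$ is large enough, then for large $n$ this problem has a smooth solution, and:
\begin{enumerate}
\item[(i)] $|\theta|+\kappa|u_*|+\kappa|v|\lesssim|h|$ and $|\nabla u_*|+|\nabla^2v|+|\partial_tv|\le M|h|$;
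\item[(ii)] $\theta$, $u_*$, $v$ and each of their derivatives are $O(e^{-n^2/2})$ for $|\hx|\ge3s$;
\item[(iii)] on $[\tau_0,\tau_0+1]\cup[Sn/2,Sn]$, the space--time derivatives of $\theta$ and $u_*$ of order at most $m+5$ are $O(M^{-s+C})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Local existence is classical. The equations can be written as
\begin{equation}\label{C7}
D_t\theta=-b(\theta-J\theta+\Div v),\qquad \partial_tv-\Lm v+\kappa^2Jv=F,
\end{equation}
where
\begin{align*}
F={}&\K_J\big[\Div(\theta u)+(b-\theta)\Div u_*\big]-u\cdot\nabla u_*-u_*\cdot\nabla U'\\
&+(\vr^{-1}-1)(\Lm v-\nu\nabla J\theta+\Lm U').
\end{align*}
We work on the maximal interval on which
\begin{equation}\label{C8}
|\theta|+|v|+|\nabla v|+|\nabla u_*|\le M^{-s/2}.
\end{equation}

\emph{Step 1: weighted bounds.} The symbol of $-\Lm+\kappa^2J$ at frequency $k$ is comparable to $|k|^2+\kappa^2$. For $r\ge8$, the Marcinkiewicz multiplier theorem and the parabolic embedding give
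\[
\kappa^{1/2}\big\|\,|\nabla v|+\kappa|v|\,\big\|_{L^\infty}+\big\|\,|\partial_tv|+|\nabla^2v|+\kappa^2|v|\,\big\|_{L^r}\lesssim\|F\|_{L^r},
\]
with norms taken in space and time.

Let $\phi=n^2\Phi(|\hx|-R(t))$, where $\Phi$ increases smoothly from $0$ to $1$ on $[0,1]$. Here $R(0)=2$, $\dot R=\beta_2$ during the first $2s$ pauses, and $\dot R=0$ otherwise. Then $\phi=0$ on the support of $\theta(\tau_0)$, and
\[
(\partial_t+U'\cdot\nabla)\phi\le0,\qquad |\partial_t\phi|+|\nabla\phi|+|\nabla^2\phi|^{1/2}\le\kappa/M .
\]
Thus the parabolic estimate remains valid with the weight $e^\phi$, the commutators being absorbed. The weight varies by a factor $1+O(1/M)$ over the kernels of $J$ and $\K_J$.

Let $y(t)$ be the supremum of $e^\phi|\theta|$ up to time $t$. By \eqref{C8},
\[
\|e^\phi F\|_{L^r}\lesssim ny+\|e^\phi(|v|+|\nabla v|)\|_{L^r}+M^{-s/2}\|e^\phi\nabla^2v\|_{L^r}.
\]
Therefore all the weighted norms of $v$ above are $O(ny)$. Evaluating the first equation in \eqref{C7} at a maximum of $e^\phi|\theta|$, we get $\dot y\lesssim(M^{-1}+n\kappa^{-1/2})y$. Hence $y\lesssim|h|$.

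\emph{Step 2: higher derivatives.} Let $\partial$ stand for the components of $\kappa^{-1}\mathsf E^t\nabla$, where $\mathsf E=\mathbb I$ or $\mathsf E=\A(t)$. In both cases $|\nabla f|\le\kappa^2|\partial f|$. Put $\|f\|_{(k)}^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^2}^2$, $k\ge1$. The Gagliardo--Nirenberg and Moser inequalities for these commuting fields have constants independent of $\mathsf E$.

By \eqref{C8}, all terms of $F$ except $(\vr^{-1}-1)\Lm v$ are bounded in this norm by a constant times $\|\theta\|_{(k)}+\|v\|_{(k)}+\|\nabla v\|_{(k)}$. In the scalar product of the remaining term with $v$, we move one derivative $\partial$ onto $v$ and obtain the bound
\[
\kappa^2M^{-s/2}\big(\|\theta\|_{(k)}+\|\nabla v\|_{(k)}\big)\big(\|v\|_{(k)}+\|\nabla v\|_{(k)}\big).
\]
In the first equation, $\|J\theta\|_{(k)}\lesssim|h|$. The commutator with $u_*\cdot\nabla$ and the terms containing $b-a$ are bounded by $\kappa^2M^{-s/2}(\|\theta\|_{(k)}+\|\nabla v\|_{(k)})$. Consequently,
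\begin{align*}
\frac{\rm d}{{\rm d}t}\|v\|_{(k)}^2+c\big(\|\nabla v\|_{(k)}^2+\kappa^2\|v\|_{(k)}^2\big)&\lesssim\kappa^{-2}\|\theta\|_{(k)}^2,\\
\frac{\rm d}{{\rm d}t}\|\theta\|_{(k)}^2+\frac{3a}2\|\theta\|_{(k)}^2&\lesssim h^2+\|\nabla v\|_{(k)}^2+\mathcal C\|\theta\|_{(k)},
\end{align*}
where $\mathcal C=\sum_{|\alpha|\le k}\|[\partial^\alpha,\partial_t+U'\cdot\nabla]\theta\|_{L^2}$. Thus $\mathcal E=\|\theta\|_{(k)}^2+\kappa\|v\|_{(k)}^2$ satisfies
\begin{equation}\label{C9}
\dot{\mathcal E}+a\mathcal E\lesssim h^2+\mathcal C\,\mathcal E^{1/2}.
\end{equation}

For $\mathsf E=\mathbb I$ we have $\mathcal C\lesssim\mathcal E^{1/2}$, and so
\begin{equation}\label{C10}
\mathcal E(t)\le h^2M^{C(k,m)}e^{c_k(t-\tau_0)},
\end{equation}
with $c_k$ independent of $S$ and $r$. In particular, each derivative of the solution is at most exponentially large in $n$. Interpolation with the $L^r$ bounds of Step 1, for $r$ large, proves (i). This improves \eqref{C8}, so the solution exists up to time $Sn$. Interpolation with the weighted bounds proves (ii).

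\emph{Step 3: decay.} Take $k=2m+14$. On $[\tau_0,\tau_0+1]$, assertion (iii) follows from \eqref{C10} and the equations. For $t\ge2sn$ we use $\mathsf E=\A$. Then $\partial$ commutes with $\partial_t+U'\cdot\nabla$ in the tube, so $\mathcal C=O(e^{-n^2/2})$ by (ii). Now \eqref{C9} gives
\[
\mathcal E(t)\lesssim h^2+e^{-a(t-2sn)}\mathcal E(2sn).
\]
By \eqref{C10}, we can fix $S$ so that $\mathcal E\lesssim h^2$ for $t\ge Sn/2$. This completes the proof of (iii).
\end{proof}

We also take $S$ so large that $e^{-aSn/3}\le M^{-s}$.

\subsection{Localization}

Let $\zeta$ be a product of two cut--off functions. The first equals one for $|\hx|\le3s$ and is supported in $|\hx|<4s$. The second equals one on $[\tau_0+1,Sn-2]$ and is supported in $(\tau_0,Sn-1)$. Let $\psi$ be a bump function of $\hx$, supported in $|\hx|<1$, with unit integral in $x$. Set
\[
\tilde\vr=1+\zeta(\vr-1)-\psi\int_\Omega\zeta(\vr-1)\dd x,\qquad \tilde u_*=\frac{\zeta\vr u_*-{\bf j}}{\tilde\vr},
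\]
where
\[
\Div{\bf j}=(\partial_t+U'\cdot\nabla)\tilde\vr+\Div(\zeta\vr u_*).
\]
The right--hand side has zero mean. We obtain a smooth compactly supported ${\bf j}$ from the Bogovskii operator in the disc $|\hx|<4s$. Then $[\tilde\vr,U'+\tilde u_*]$ solves \eqref{I1}.

On $[\tau_0+1,Sn-2]$, this pair differs from the solution of Lemma \ref{L2} by $O(e^{-n^2/3})$ in every $C^k$. This follows from (ii) and the conservation of mass. On the two remaining unit intervals, $\tilde\vr-1$ and $\tilde u_*$ are $O(M^{-s+C})$ in $C^{m+3}$ by (iii). By (i) and \eqref{C7}, the smoothing terms in \eqref{C6} are negligible in $C^1_tC^m_x$. Hence so is $\F[\tilde\vr,U'+\tilde u_*]-\F[1,U']$.

From now on, $[\vr,u]$ denotes the \emph{new flow}
\begin{equation}\label{C11}
\vr=\bar\vr+\sum_{k\in Z}\big(\tilde\vr(t+k)-1\big),\qquad u=\bar u+V+\sum_{k\in Z}\tilde u_*(t+k).
\end{equation}
The summands with different $k$ have disjoint supports, on which the old flow equals $[1,U]$. So \eqref{C11} is a periodic flow. By \eqref{C5}, it satisfies the estimate in Proposition \ref{Pr2} for large $n$. Furthermore,
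\begin{equation}\label{C12}
\vr-\bar\vr,\quad u-\bar u-V,\quad \nabla(u-\bar u-V),\quad H-\bar H-\frac\mu a\Delta V\quad\text{are negligible in }L^\infty .
\end{equation}
The tube avoids the coordinate axes while it passes the origin. Hence any closed subinterval of $I$ that stays away from the discs supporting $V$ is free for the new flow.

\subsection{Gradient estimates}

Let $Y_{\tau,\tau'}$ send the position $\hx$ of a particle at time $\tau'$ to its position at time $\tau$. We put $u_*=0$ before $\tau_0$. By Lemma \ref{L2} and \eqref{C3},
\begin{equation}\label{C13}
|\hat u_*|\le M^{-s-2},\qquad |\nabla\hat u_*|\le\epsilon\equiv M^{-s+m+6}.
\end{equation}
The localized field satisfies the same bounds, except on the two unit intervals, where it is $O(M^{-s+C})$ in $C^1$.

Consider a waiting time together with a fraction $f\in[-1,1]$ of a shear. The corresponding factor in $\nabla Y$ is
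\begin{equation}\label{C14}
\mathbb I+fM\cos(Mq)\,\mathsf N+O(\epsilon M^3).
\end{equation}
Here $\mathsf N$ is $e_1\otimes e_2$ or $e_2\otimes e_1$, and $q$ is the coordinate on which the shear depends. In particular, $|\nabla Y|\lesssim M^k$ across $k$ shears. Also, $\det\nabla Y=1+O(M^{-s+C})$.

For the flow of $U'$, start from $\hx=(q_1,q_0)$ and put $q_{i+1}=q_{i-1}+\sin Mq_i$. Then $S_i$ is evaluated at $q_i$, and after $S_{s-1}$ the position is $(q_{s-1},q_s)$. The inverse shear $S_i^{-1}$ is evaluated at $q_i'$, where
\[
q_s'=q_s,\qquad q_{s-1}'=q_{s-1}+M^{-s},\qquad q_{i-1}'=q_{i+1}'-\sin Mq_i' .
\]
By downward induction, and as $s$ is even,
\begin{equation}\label{C15}
q_i'-q_i=O(M^{-1-i}),\qquad M(q_0'-q_0)=-P+o(1),\qquad P=\prod_{i=1}^{s-1}\cos Mq_i .
\end{equation}
The perturbation \eqref{C13} adds displacements $O(nM^{-s-2})$. It preserves the first bound, and changes each of the phases $Mq_i$, $Mq_i'$ by $o(1)$.

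Define the \emph{depth} $j(\tau)$ as the number of $i\in[1,s-1]$ with $in-1/3\le\tau\le(2s-i)n$. Put
\[
\I=\{\tau\mid j(\tau)=s-1\},\qquad \I_0=\{|\tau-(s-\tfrac12)n|\le n/4\}\subset\I .
\]
Two times on opposite sides of $sn$ are \emph{mirror times} if they have the same depth $j$ and the same fraction of $S_j$ is in force at both. For such times,
\begin{equation}\label{C16}
|\nabla Y_{\tau,\tau'}-\mathbb I|\le M^{s-2j+m+9}.
\end{equation}
Indeed, by \eqref{C14} and \eqref{C15}, enclosing a matrix $\mathsf Z$ between the factors belonging to $S_i$ and $S_i^{-1}$ replaces $|\mathsf Z-\mathbb I|$ by
\[
O\big(M^2|\mathsf Z-\mathbb I|+M^{1-i}+\epsilon M^4\big).
\]
Iteration from $i=s-1$ down to $i=j$ gives \eqref{C16}.

\begin{Lemma}\label{L3}
In the tube, the new flow satisfies
\[
|\nabla\hat\theta|\lesssim|\Theta|\ \text{ on }\I,\qquad |\nabla\hat\theta|\le M^{-9/10}\ \text{ on }[\tau_0,\tau_1]\setminus\I,\qquad |\nabla\hat\theta|\le M^C\ \text{ for }\tau\ge\tau_1 .
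\]
Moreover, for $\tau\in\I_0$ and $\hx=(q_{s-1},q_s)$,
\begin{equation}\label{C17}
\nabla\hat\theta=-a\Theta(\tau)\big[\chi(q_1,q_0)\,P\cos(Mq_0)\,e_1+o(1)\big].
\end{equation}
\end{Lemma}

\begin{proof}
It is enough to treat the solution of Lemma \ref{L2}. Differentiating the first equation in \eqref{C7}, we see that $\nabla\hat\theta$ is transported as a covector. Its scalar damping is $b+b'\Div u_*=a+O(M|h|)$, and its source is $b\A^t\nabla(J\theta-\Div v)=O(\kappa|h|)$. Hence
\[
\nabla\hat\theta(\tau)=(1+o(1))\,ahe^{-a(\tau-\tau_0)}\nabla(\vartheta\circ Y_{0,\tau})+O\Big(n\kappa|h|\sup_{\tau_0\le\tau'\le\tau}|\nabla Y_{\tau',\tau}|\Big).
\]

Let $\tau\le\tau_1$. Then $\tau$ and $\tau'$ have depths $j,j'\ge s_0$. If they lie on opposite sides of $sn$, we apply \eqref{C16} to the deeper one. In all cases,
\[
|\nabla Y_{\tau',\tau}|\lesssim M^{|j-j'|+1}+M^{s-j-j'+m+10}\lesssim M^{s-s_0}.
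\]
So the remainder is $O(n|h|M^{s-4})$. In the same way,
\[
|\nabla(\vartheta\circ Y_{0,\tau})|\lesssim M^{j+1}+M^{s-j+m+10}.
\]
Together with \eqref{C2}, this gives the first two bounds. The third holds because only $s_0$ shears follow $\tau_1$. Finally, \eqref{C17} is the leading term in the product of the matrices \eqref{C14}.
\end{proof}

\begin{Lemma}\label{L4}
As $M\to\infty$, the phases $Mq_0,\dots,Mq_{s-1}$ modulo $2\pi$ become uniformly distributed, mutually independent, and independent of $(q_0,q_1)$.
\end{Lemma}

\begin{proof}
We have to show that
\[
\int\varphi\exp\Big({\rm i}M\sum_{i\le k}l_iq_i\Big)\dd q_0\dd q_1\to0
\]
for $\varphi\in C_c(R^2)$ and integers $l_i$ with $l_k\ne0$. For $k\le1$ this is the Riemann--Lebesgue lemma.

For $k\ge2$, shift $q_1$ by $yM^{-k}$. The phases with $i<k$ change by $o(1)$, while $Mq_k$ changes by $yP_k+o(1)$, where $P_k=\prod_{1\le i<k}\cos Mq_i$. Averaging over $0\le y\le y_0$ bounds the integral by
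\[
\int|\varphi|\min\Big\{1,\frac2{y_0|P_k|}\Big\}+o(1).
\]
By induction on $k$, the limit law of $P_k$ has no atom at $0$. It remains to let $M\to\infty$ and then $y_0\to\infty$.
\end{proof}

\section{Floquet multipliers of the new flow}\label{M}

Let $n_*=(s+1)n$, $1\le|z|\le e^{2/n_*}$, and $A_0\in\mathbb C$. Define $w_0$ on the tube by $\hat w_0=A_0e_1$ if $0\le\tau-(s-\frac12)n\le1$, and by $\hat w_0=0$ otherwise. Extend it $z$--periodically to the translates of the tube.

We consider a $z$--periodic solution of \eqref{P1}, \eqref{P2} for the new flow, with
\begin{equation}\label{M1}
f=-w_0\cdot\nabla\theta,\qquad F=0,\qquad \mathfrak m(\sigma)=0 .
\end{equation}
Note that $\mathfrak m(f)=-\int w_0\cdot\nabla\vr=0$. If $z$ is not a multiplier, such a solution therefore exists, is unique, and is holomorphic in $z$. Our aim is to reduce this problem to one scalar equation.

\subsection{Splitting of the solution}

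Put $W=w+w_0$. For $\tau_0\le\tau\le Sn$, define a function $\sigma^\flat(\tau)$ supported in $B(\tau)$ by
\[
\hat\sigma^\flat(\tau)=-\int_{\tau_0}^\tau e^{-a(\tau-\tau')}\,(\hat W\cdot\nabla\hat\theta)(\tau')\circ Y_{\tau',\tau}\dd\tau' .
\]
Write $\hat\sigma^\flat=\sigma_{\rm I}+\sigma_{\rm II}+\sigma_{\rm III}$ for the contributions of $\tau'\in\I$, of $\tau'\in[\tau_0,\tau_1]\setminus\I$, and of $\tau'>\tau_1$. We cut $\sigma^\flat$ off in time on $[Sn-1,Sn]$, and set
\[
\sigma_1(t)=\sum_kz^{-k}\sigma^\flat(t+k),\qquad w_1=\K\sigma_1,\qquad \sigma_2=\sigma-\sigma_1,\qquad w_2=\K\sigma_2+v .
\]
All powers of $z$ that occur have exponents $O(n)$, so they are bounded. We measure the solution by
\begin{gather*}
K=\int_\I\sup_{B(\tau)}|\hat W|\dd\tau,\qquad K'=\int_{\tau_0}^{Sn}\sup_{B(\tau)}|\hat W|\dd\tau,\qquad Q=\frac{\lambda^n}\ell\big(\|\sigma_2\|_0+\|v\|_1\big),\\
\N=|A_0|+K+M^{-1/4}K'+Q .
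\end{gather*}
If $\N=0$, the solution vanishes. For quantities linear in the solution, the word negligible is understood relative to $\N$.

Lemma \ref{L3} gives
\begin{equation}\label{M2}
|\sigma_{\rm I}|\lesssim|\Theta(\tau)|K,\qquad |\sigma_{\rm II}|\le M^{-1/2}\N,\qquad |\sigma_{\rm III}|\le M^C\N .
\end{equation}
By \eqref{P4}, also $\|\sigma\|_0+\|w\|_1+\|v\|_2\le M^C\N$. On $[Sn-1,Sn]$, the function $\sigma^\flat$ is negligible, by Lemma \ref{L2}(iii) and the choice of $S$. Hence
\begin{equation}\label{M3}
(D_t+a)\sigma_1=-W\cdot\nabla(\theta-\bar\theta)+\text{a negligible term}.
\end{equation}

\subsection{Weak estimates}

For a Lipschitz function $\varphi$ on the disc $|\hx|\le10s$, integration by parts gives
\begin{multline*}
\Big|\int(\varphi\circ Y_{\tau,\tau'})\,\hat W\cdot\nabla\hat\theta\,\det\nabla Y_{\tau,\tau'}\dd\hx\Big|\\
\lesssim|h|\,\|\hat W\|_{L^\infty}\|\nabla(\varphi\circ Y_{\tau,\tau'})\|_{L^\infty}+M^{-s+C}\|\varphi\|_{L^\infty}\|\hat W\|_{W^{1,3}} .
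\end{multline*}
At most $s_0$ shears follow $\tau_1$, and only two occur within $\I$. Therefore
\begin{equation}\label{M4}
\sigma_{\rm III}\ \text{ for all }\tau,\ \text{ and }\sigma_{\rm I}\ \text{ for }\tau\in\I,\ \text{ are }\ O(M^{-s+C}\N)\ \text{ in }(W^{1,\infty})^* .
\end{equation}
For any $0<\ep<1$ we have
\[
\|\K f\|_{L^\infty}\lesssim\ep\|f\|_{L^\infty}+\ep^{-2}\|f\|_{(W^{1,\infty})^*}.
\]
Taking $\ep=M^{-s/3}$, we see that the velocities induced by the terms in \eqref{M4} are negligible.

Now let $\tau'\in\I$. If $\tau$ precedes pause $2s$, then $|\nabla Y_{\tau,\tau'}|\lesssim M^{s-1}$. (When $\tau'$ lies in pause $s-1$, first pass to its mirror time by \eqref{C16}.) The last shear does not change $\hx_2$, so the second component of $Y_{\tau,\tau'}$ satisfies this bound for all $\tau$.

We extend these estimates to H\"older test functions by mollification and \eqref{M2}, using the scale $M^{-1/2}$ for $\sigma_{\rm I}$ and the scale $M^{-s}$ for $\sigma_{\rm III}$. The result is
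\begin{equation}\label{M5}
\int\hat\sigma^\flat\varphi\dd\hx=1_{\tau>2sn-1/3}\int\sigma_{\rm I}\,\big[\varphi(\hx)-\varphi(0,\hx_2)\big]\dd\hx+O\big(M^{-1/4}\N\|\varphi\|_{C^{2/3}}\big).
\end{equation}
For $\tau>2sn-1/3$ we write $\omega=\tau-\tau_*$. In this range,
\begin{equation}\label{M6}
|\A e_1|\lesssim\min\{1,\lambda^{\omega-n/2}\},\qquad |\A e_1|\lesssim\ell|c|\min\{1,\lambda^{2\omega}\}.
\end{equation}

\subsection{Response of the old flow}

We claim that
\begin{equation}\label{M7}
Q\le e^{-an/4}\N .
\end{equation}
On the tube we have $\bar b=a$ and $\bar H=0$. By \eqref{M3} and \eqref{C12}, the pair $(\sigma_2,w_2)$ solves the system of Lemma \ref{L1} for the old flow, with $\tilde u=u$. Up to negligible terms, its data are $\mathfrak m(\sigma_2)=-a^{-1}\int\sigma_1$ and
\begin{align*}
f_2&=-w_1\cdot\nabla\bar\theta+\bar b\langle\sigma_1\rangle,\\
F_2&=-D_tw_1-w_1\cdot\nabla u-\frac\mu a\sigma_1\Delta V-\Big(V\cdot\nabla w_2+w_2\cdot\nabla V+\frac\mu a\sigma_2\Delta V\Big).
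\end{align*}
The expression in parentheses is absorbed thanks to \eqref{C5}. The support of $\nabla\bar\theta$ has a fixed positive distance from that of $\sigma_1$. By interior elliptic estimates, $f_2$ is therefore bounded in $L^3$ by a constant times
\[
G=\|w_1\|_{L^{6/5}}+|\langle\sigma_1\rangle| .
\]

To estimate $D_tw_1$, let $\mathcal Q=\K\Div$. Since $w_1$ is a gradient,
\begin{align*}
D_tw_1&=\K(D_t\sigma_1+\sigma_1\Div u)+u\cdot\nabla w_1-\mathcal Q(\sigma_1u),\\
\mathcal Q(\sigma_1u)&=\mathcal Q\big(u\cdot\nabla w_1-w_1\cdot\nabla u+w_1\Div u+\langle\sigma_1\rangle u\big),\\
(1-\mathcal Q)(u\cdot\nabla w_1)&=-(1-\mathcal Q)\big((\nabla u)^tw_1\big).
\end{align*}
The term $\K(W\cdot\nabla(\theta-\bar\theta))$ is negligible once written in divergence form, and so is $\sigma_1\Div u$. Hence \eqref{M3} gives $\|D_tw_1\|_{L^{6/5}}\lesssim G$ up to negligible terms. As $L^{6/5}\subset W^{-1,3}$, Lemma \ref{L1} yields
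\[
Q\lesssim\frac{\lambda^n}\ell\sup_t\big(G+\|\sigma_1\Delta V\|_{W^{-1,3}}\big)+M^{-1}\N .
\]

By duality, $G$ is estimated by testing $\sigma_1$ on the unit ball of $W^{1,6}\subset C^{2/3}$. We apply \eqref{M5} to each of the $O(n)$ summands, and use \eqref{C1}, \eqref{M2}, \eqref{M6}:
\[
\frac{\lambda^n}\ell G\lesssim n\ell\Big(\sup_{\tau>2sn-1/3}|\Theta||\A e_1|^{2/3}+M^{-1/4}\Big)\N\lesssim n\big(\ell^{-1}e^{-an/2}+M^{-1/4}\big)\N .
\]
In $\sigma_1\Delta V$, the part $\sigma_{\rm III}$ is negligible in $W^{-1,3}$ by \eqref{M4}, as $\Delta V$ is bounded in $C^1$. The other two parts are estimated in $L^{6/5}$. By \eqref{C5} and \eqref{M2}, their contribution to $Q$ is at most a constant times
\[
n\,\frac{\lambda^n}\ell\,(\ell^2\lambda^{-n})^{5/6}\,\frac{\lambda^{-n}M^2}{\ell}\,M^{1/50}\N\le M^{-1}\N .
\]
Since $\ell^{-1}e^{-an/2}=e^{-3an/8}$, this proves \eqref{M7}.

\subsection{Interaction of the parcels}

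We now evaluate $\hat W$ on $B(\tau')$. By \eqref{M7} and $W^{1,3}\subset L^\infty$, the field $w_2$ contributes $O(nQ)=o(\N)$ to $K'$. The field $w_1(\tau')$ is the sum of the terms $z^{-k}\K\sigma^\flat(\tau)$, where $\tau=\tau'+k$. Near the origin, the kernel of $\K$ is
\[
\mathcal G(x,y)=\frac{x-y}{2\pi|x-y|^2}+\text{a smooth function}.
\]

\emph{The term $k=0$.} Over an ellipse with semiaxes $l_1\le l_2$, the integral of $|x-y|^{-1}$ is $O(l_1\log(2l_2/l_1))$. So a part of $\hat\sigma^\flat$ contributes to $\hat W$ at most $O(n)$ times its supremum. By \eqref{M2} and \eqref{M4}, the term $k=0$ contributes $o(\N)$ to $K$, and $O(n^2M^{1/50}\N)$ to $K'$.

\emph{The terms $k\ne0$.} At $x\in B(\tau')$, such a term contributes $z^{-k}\int\hat\sigma^\flat(\tau)\varphi$, where
\[
\varphi(\hat y)=\det\A\ \A(\tau')^{-1}\,\mathcal G\big(x,c(\tau)+\A(\tau)\hat y\big).
\]
By \eqref{C3} and \eqref{C4},
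\begin{equation}\label{M8}
\|\varphi\|_{C^1}\le1,\qquad |\partial_1\varphi|\le c_\delta\,\frac{\ell\,|c(\tau')|\,|\A(\tau)e_1|}{\max\{|c(\tau)|,|c(\tau')|\}^2}.
\end{equation}
Together with \eqref{M5} and the preceding estimates, the first bound gives $K'\le M^{1/10}\N$. Thus $M^{-1/4}K'=o(\N)$.

For fixed $\tau$, we sum the second bound over the times $\tau'\in\I$ with $\tau'-\tau\in Z$. The values $|c(\tau')|$ are comparable to the terms of finitely many geometric progressions, so the sum is at most $c_\delta\ell|\A(\tau)e_1|/|c(\tau)|$. By \eqref{C1}, \eqref{M2} and \eqref{M6}, the main term of \eqref{M5} therefore contributes to $K$ at most
\[
c_\delta\,\delta^2K\int e^{-a\omega}\min\{1,\lambda^{2\omega}\}\dd\omega .
\]
The integral converges by \eqref{S1}, and the range $|\omega|>n/4$ gives $o(\N)$.

For $|\omega|\le n/4$ and $k\ne n_*$, the constant in \eqref{C4}, and hence in \eqref{M8}, is independent of $\delta$. These terms give $O(\delta^2\N)$.

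There remains the case $k=n_*$, $\tau'\in\I_0$. With $\gamma=\lambda^{\int_0^\omega\beta_0}$, we then have
\[
c(\tau)-c(\tau')=\delta\lambda^{-n/2}(\gamma,\gamma^{-1}),\qquad \A(\tau)=\ell\lambda^{-n/2}{\rm diag}(\gamma,\gamma^{-1})=\A(\tau')\mathsf R .
\]
We evaluate $\partial_1\varphi$ at the two centers and drop the smooth part of $\mathcal G$. The error is $o(1)$ times the bound \eqref{M8}. The resulting value is $\ell^2\delta^{-2}{\bf k}(\omega)$, where
\[
{\bf k}_1=-\frac{\gamma^2}{\pi(\gamma^2+\gamma^{-2})^2},\qquad |{\bf k}|\lesssim\lambda^{-2|\omega|}.
\]
Introduce the dipole moment $\mathcal D(\tau)=\int\hx_1\sigma_{\rm I}\dd\hx$. We have shown that
\begin{equation}\label{M9}
\int_\I\sup_{B(\tau')}|\hat W-1_{\I_0}E|\dd\tau'\lesssim\delta^2\N,\qquad E(\tau')=\hat w_0+z^{-n_*}\ell^2\delta^{-2}\mathcal D(\tau'+n_*)\,{\bf k}(\omega).
\end{equation}

\subsection{The characteristic equation}

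The vector $E$ does not depend on $\hx$. Put $A=\int_{\I_0}E_1\dd\tau'$.

For $\tau'\in\I_0$ and $|\omega|\le n/4$, relation \eqref{C15} shows that the first component of $Y_{\tau,\tau'}$ is $q_1-\sin(Mq_0-P)+o(1)$. We insert this, \eqref{C17} and \eqref{M9} into the definition of $\sigma_{\rm I}$. The change of variables $(q_{s-1},q_s)\mapsto(q_1,q_0)$ preserves area, so
\[
\mathcal D(\tau)=\Theta(\tau)\Big[aA\int\chi\,P\cos(Mq_0)\big(q_1-\sin(Mq_0-P)\big)\dd q_0\dd q_1+O(\delta^2\N)\Big].
\]
By Lemma \ref{L4},
\[
\mathcal D(\tau)=\Theta(\tau)\big[c_*A+O(\delta^2\N)\big],\qquad c_*=\frac a2\,\mathbb E[P\sin P]>0 .
\]
In the expectation, $P$ is the product of the cosines of $s-1$ independent uniformly distributed angles. We can now specify the constant in \eqref{C1}:
\begin{equation}\label{M10}
c_0=\frac{e}{c_*k_*},\qquad k_*=\int_R{\bf k}_1(\omega)e^{-a\omega}\dd\omega<0 .
\end{equation}

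Substituting $\mathcal D$ in \eqref{M9}, we get
\[
A=A_0+ez^{-n_*}A+O(\delta^2\N),\qquad K\lesssim|A_0|+|A|+\delta^2\N .
\]
The remaining two terms in $\N$ are $o(\N)$. Thus, if $\delta$ is small and $n\ge n_0(\delta)$,
\begin{equation}\label{M11}
\N\lesssim|A|+|A_0|,\qquad \big|(1-ez^{-n_*})A-A_0\big|\lesssim\delta^2(|A|+|A_0|).
\end{equation}

\emph{Hyperbolicity.} Let $|z|=1$ and $A_0=0$. Since $|1-ez^{-n_*}|\ge e-1$, estimate \eqref{M11} gives $A=0$, and then $\N=0$. So no multiplier lies on the unit circle.

\emph{The index.} Consider the disjoint sets
\[
\big\{z=e^{y/n_*}\ \big|\ |y-1-2\pi{\rm i}j|\le1/2\big\},\qquad j=0,\dots,n_*-1 .
\]
They lie in $1<|z|\le e^{2/n_*}$. Suppose that one of them contains no multiplier, and solve \eqref{M1} there with $A_0=1$. Then $A$ is holomorphic in $y$.

On the boundary circle, $|1-e^{1-y}|$ is bounded below, so $|A|\lesssim1$ by \eqref{M11}. By the maximum principle, the same bound holds at the center. There $1-e^{1-y}=0$, and \eqref{M11} reads $1\lesssim\delta^2$. This is false for small $\delta$.

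Hence the index of the new flow is at least $n_*$, which is as large as we wish. This proves Proposition \ref{Pr2}, and with it Theorem \ref{T1}.

\section{Concluding remarks}\label{K}

The flows obtained in the induction are smooth, and their forces $g_k$ converge in $C^1_tC^m_x$. So even among $C^\infty$ forces of a fixed period, the dimension of the attractor cannot be bounded in terms of this norm.

Condition \eqref{S1} requires a stretching rate that grows with $m$. The argument does not decide whether a single $C^\infty$ force, or a time independent one, can have an infinite dimensional attractor away from vacuum.

The construction takes place in a small interior disc, while the linear theory of Section \ref{P} relies on the slip condition through the reflection. For no--slip or inflow/outflow conditions, the damping in \eqref{P3} becomes nonlocal near the boundary. We expect the same conclusion in these cases, but have not proved it.

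\end{document}
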